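\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Da}{\mathcal{D}_{\alpha}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\Xpa}{X^p_{\alpha}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{mthm}{\sc Theorem}
\newtheorem{other}{\sc Theorem}
\newtheorem{otherl}[other]{\sc Lemma}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}

\title[Schatten classes of integration operators]{A short proof of the Schatten class criterion for integration operators on Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pau and Pel\'aez characterized the integration operators $T_g$ in the Schatten class $\Sp$ of the Dirichlet type space $\Da$ for $0<\alpha<1$, $p>1$ and $p(1-\alpha)<4$. We give a short and elementary proof of their theorem, based on one pointwise inequality for orthonormal sets. The proof does not use the hypothesis $p(1-\alpha)<4$, so it also settles the range that they left open. The same argument applies to Toeplitz operators induced by positive measures.
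\end{abstract}
\maketitle

\section{Introduction and main results}

Write $H(\D)$ for the space of analytic functions on the unit disk $\D$, and $dA$ for area measure divided by $\pi$. For $\alpha>-1$ put
\[
dA_\alpha(z)=(1+\alpha)(1-|z|^2)^\alpha\,dA(z),\qquad d\lambda(z)=\frac{dA(z)}{(1-|z|^2)^2}.
\]
The Bergman space $A^2_\alpha$ is $H(\D)\cap L^2(dA_\alpha)$. The Dirichlet type space $\Da$ is the Hilbert space of all $f\in H(\D)$ with $f'\in A^2_\alpha$, normed by
\[
\|f\|_{\Da}^2=|f(0)|^2+\int_\D|f'|^2\,dA_\alpha .
\]
Each $g\in H(\D)$ induces an integration operator
\[
T_gf(z)=\int_0^z f(\zeta)\,g'(\zeta)\,d\zeta ,
\]
and we ask when it lies in the Schatten class $\Sp(\Da)$.

On the Hardy and Bergman spaces, that is, for $\alpha\ge1$, the answer is due to Aleman and Siskakis \cite{AS0,AS}. For $p>1$ the symbol must belong to the Besov space $B_p$, which means that $(1-|z|^2)g'(z)$ is in $L^p(d\lambda)$. Luecking's theorem on Toeplitz operators \cite{Lu} gives the same answer when $0<\alpha<1$ and $p(1-\alpha)<2$. Its extension to doubling weights in \cite{PR} carries an analogous restriction.

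To go further, Pau and Pel\'aez \cite{PP} introduced the space $\Xpa$. In terms of the function
\begin{equation}\label{eq:G}
G(w)=\left((1-|w|^2)^{2+\alpha}\int_\D\frac{|g'(z)|^2\,dA_\alpha(z)}{|1-\bar wz|^{2+2\alpha}}\right)^{1/2},\qquad w\in\D,
\end{equation}
it is the space of all $g\in H(\D)$ with
\[
\|g\|^p_{\Xpa}=|g(0)|^p+\int_\D G^p\,d\lambda<\infty .
\]
Their main result \cite[Theorem 1]{PP} is the following.

\begin{other}\label{th:PP}
Suppose that $0<\alpha<1$, $p>1$ and $p(1-\alpha)<4$. For $g\in H(\D)$, the conditions $T_g\in\Sp(\Da)$ and $g\in\Xpa$ are equivalent.
\end{other}

We know of no proof of Theorem \ref{th:PP} in its whole range other than the original one, and our aim is to give a simpler one. It also covers the case $p(1-\alpha)\ge4$, left open in \cite[Section 3.3]{PP}.

\begin{mthm}\label{th:main}
Suppose that $\alpha>0$ and $1<p<\infty$. For $g\in H(\D)$, the conditions $T_g\in\Sp(\Da)$ and $g\in\Xpa$ are equivalent, and
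\[
\|T_g\|_{\Sp}\asymp\|g-g(0)\|_{\Xpa}.
\]
\end{mthm}

The hard part is the sufficiency for $p>2$. In \cite{PP} it takes one argument for $2<p\le4$ and a longer one, with three auxiliary exponents, for $p>4$. Here it follows for every $p>2$ from a pointwise inequality (Lemma \ref{le:key}) by counting the singular values above a given level. The necessity for $p<2$ rests in \cite{PP} on a lower bound for orthonormal bases and on the identification of $\Xpa$ with $B_p$, which uses hyperbolic lattices and a theorem quoted from \cite{AS}. Here it reduces to one application of Fubini's theorem.

Several ideas are borrowed. The two easy implications come, as in \cite{PP}, from testing on reproducing kernels. The reproducing formula with a large weight is also used there. Bounds for the density $\sum_n|f_n|^2$ of an orthonormal set, and their link with eigenvalue counting, are familiar from the Cwikel--Lieb--Rozenblum inequality: see Lieb \cite{Li}, Rumin \cite{Ru}, and especially Frank \cite{Fr}, whose scheme is the closest to ours. In Lemma \ref{le:key} we split an integral at an optimal radius in the manner of Hedberg \cite{He}. The final integration over levels is the one in the proof of the Marcinkiewicz interpolation theorem.

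Section \ref{s:prelim} collects standard facts and moves the problem to the Bergman space. Theorem \ref{th:main} is proved in Section \ref{s:main}, and Section \ref{s:toeplitz} treats Toeplitz operators. No result of \cite{PP} is used in the proofs.

Constants denoted by $C$ depend only on the exponents involved and may vary from line to line. The notation $A\asymp B$ stands for $A/C\le B\le CA$.

\section{Preliminary results}\label{s:prelim}

A compact operator between Hilbert spaces can be written as
\begin{equation}\label{eq:svd}
T=\sum_n s_n\langle\cdot,e_n\rangle f_n,
\end{equation}
where $\{e_n\}$ and $\{f_n\}$ are orthonormal sets and the $s_n>0$ are its singular values. It belongs to $\Sp$ if $\|T\|_{\Sp}^p=\sum_ns_n^p$ is finite. For $p\ge 1$ this norm has the Fatou property \cite[Chapter 2]{Si}: if $T_k\to T$ strongly and $\|T_k\|_{\Sp}\le M$ for all $k$, then $T\in\Sp$ and $\|T\|_{\Sp}\le M$.

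From function theory we need two textbook facts \cite[Chapters 3 and 4]{Zhu}.

\begin{otherl}\label{le:standard}
Let $\beta>-1$, $c>0$ and $z\in\D$. Then
\begin{align}
h(z)&=\int_\D\frac{h(w)\,dA_\beta(w)}{(1-\bar wz)^{2+\beta}},\qquad h\in A^2_\beta,\label{eq:repr}\\
\int_\D\frac{dA_\beta(w)}{|1-\bar wz|^{2+\beta+c}}&\le\frac{C}{(1-|z|^2)^{c}}.\label{eq:FR}
\end{align}
\end{otherl}

Fix $\alpha>0$ and put $d\tau=(1+\alpha)\,d\lambda$. Unmarked norms and inner products of analytic functions are those of $A^2_\alpha$. The normalized reproducing kernels of this space are
\[
b_w(z)=\frac{(1-|w|^2)^{1+\alpha/2}}{(1-\bar wz)^{2+\alpha}},
\]
and for $h\in A^2_\alpha$ we write
\[
\widehat h(w)=\langle h,b_w\rangle=(1-|w|^2)^{1+\alpha/2}h(w).
\]
By the definition of the norm and by Bessel's inequality,
\begin{equation}\label{eq:frame}
\int_\D|\widehat h|^2\,d\tau=\|h\|^2
\qquad\text{and}\qquad
\sum_n|\widehat e_n(w)|^2\le1
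\end{equation}
for every orthonormal set $\{e_n\}$ in $A^2_\alpha$.

The next lemma is well known; for (i) and (ii) compare \cite[Proposition 2.1]{PP}.

\begin{lem}\label{le:jensen}
Let $T$ be a compact operator from $A^2_\alpha$ to a Hilbert space $H$.
\begin{enumerate}
\item[\rm(i)] If $p\ge2$, then $\int_\D\|Tb_w\|_H^p\,d\tau(w)\le\|T\|_{\Sp}^p$.
\item[\rm(ii)] If $0<p\le2$, then $\int_\D\|Tb_w\|_H^p\,d\tau(w)\ge\|T\|_{\Sp}^p$.
\item[\rm(iii)] If $p\ge1$ and $H=A^2_\alpha$, then $\int_\D|\langle Tb_w,b_w\rangle|^p\,d\tau(w)\le\|T\|_{\Sp}^p$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:svd}, $\|Tb_w\|_H^2=\sum_ns_n^2|\widehat e_n(w)|^2$. The weights $|\widehat e_n(w)|^2$ have sum at most $1$. By Jensen's inequality, $\|Tb_w\|_H^p\le\sum_ns_n^p|\widehat e_n(w)|^2$ if $p\ge2$, and the reverse inequality holds if $p\le2$. Each weight has integral $1$, so (i) and (ii) follow.

For (iii), argue in the same way from
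\[
|\langle Tb_w,b_w\rangle|\le\sum_ns_n|\widehat e_n(w)\widehat f_n(w)|.
\]
By \eqref{eq:frame} and the Cauchy--Schwarz inequality, the weights $|\widehat e_n\widehat f_n|$ have sum at most $1$, and each has integral at most $1$.
\end{proof}

We pass from $A^2_\alpha$ to $\Da$ by means of the operator
\[
Vh(z)=(1+\alpha)\int_0^1h(rz)\,r^\alpha\,dr,
\qquad\text{so that}\qquad
Vz^k=\frac{1+\alpha}{k+1+\alpha}\,z^k .
\]
The monomials form an orthogonal basis of both spaces, and $\|z^k\|_{\Da}\asymp(k+1)\|z^k\|$. Hence $V$ is an isomorphism of $A^2_\alpha$ onto $\Da$. The reason for choosing this isomorphism is the formula
\begin{equation}\label{eq:Vb}
Vb_w(z)=\frac{(1-|w|^2)^{1+\alpha/2}}{(1-\bar wz)^{1+\alpha}},
\end{equation}
which follows by comparing the two binomial series. Given $g\in H(\D)$, define
\[
Sh=(T_gVh)'=g'\cdot Vh,\qquad h\in A^2_\alpha .
\]
Then $\|Sh\|=\|T_gVh\|_{\Da}$. Thus $T_g\in\Sp(\Da)$ if and only if $S\in\Sp(A^2_\alpha)$, and the two Schatten norms are comparable. By \eqref{eq:Vb} and \eqref{eq:G},
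\begin{equation}\label{eq:Sb}
\|Sb_w\|=G(w),\qquad\langle Sb_w,b_w\rangle=(1-|w|^2)\,g'(w),
\end{equation}
where the second identity holds whenever $Sb_w\in A^2_\alpha$.

\section{Case $\alpha>0$}\label{s:main}

\subsection{An inequality for orthonormal sets}

The following lemma is the heart of the proof.

\begin{lem}\label{le:key}
Let $0<\theta<1$. If $\{e_n\}$ is a finite orthonormal set in $A^2_\alpha$ and $m=\sum_n|\widehat e_n|^2$, then
\[
\sum_n|Ve_n(z)|^2\le C\int_\D m(w)^\theta\,|Vb_w(z)|^2\,d\tau(w),\qquad z\in\D,
\]
where $C$ depends only on $\alpha$ and $\theta$.
\end{lem}

\begin{proof}
Fix $z$, put $\rho(w)=|1-\bar wz|$, and consider the finite measure
\[
d\nu(w)=|Vb_w(z)|^2\,d\tau(w)=\rho(w)^{-2-2\alpha}\,dA_\alpha(w).
\]
For $0\le r\le1$ we have $1-r\le|1-r\bar wz|$ and $\rho(w)\le|1-r\bar wz|+1-r$, so that $\rho(w)+1-r\le3|1-r\bar wz|$. Insert \eqref{eq:repr}, with $\beta=1+3\alpha/2$, into the definition of $V$. For $h\in A^2_\alpha\subset A^2_\beta$ this gives
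\begin{equation}\label{eq:pointwise}
\begin{split}
|Vh(z)|&\le C\int_\D|h(w)|\int_0^1\frac{dr}{(\rho(w)+1-r)^{2+\beta}}\,dA_\beta(w)\\
&\le C\int_\D\frac{|h|}{\rho^{1+\beta}}\,dA_\beta
=C\int_\D|\widehat h|\,\rho^{\alpha/2}\,d\nu .
\end{split}
\end{equation}

We claim that every Borel set $E\subset\D$ satisfies
\begin{equation}\label{eq:weak}
\int_E\rho^{\alpha/2}\,d\nu\le C\,\nu(E)^{1/2}.
\end{equation}
Since $1-|w|^2\le2\rho(w)$, we have $\rho^{\alpha/2}\,d\nu\le C\rho^{-2-\alpha/2}\,dA$. Also $\rho(w)\ge|w-z|$. Splitting $E$ according to whether $\rho\le\delta$ or $\rho>\delta$, we get
\[
\begin{split}
\int_E\rho^{\alpha/2}\,d\nu
&\le\delta^{\alpha/2}\nu(E)+C\int_{\mathbb C}\frac{dA(w)}{\max(\delta,|w-z|)^{2+\alpha/2}}\\
&=\delta^{\alpha/2}\nu(E)+C\delta^{-\alpha/2}.
\end{split}
\]
We may assume that $\nu(E)>0$, and then $\delta=\nu(E)^{-1/\alpha}$ gives \eqref{eq:weak}.

By \eqref{eq:frame}, $0\le m\le1$. We use first \eqref{eq:pointwise} with Minkowski's inequality, then \eqref{eq:weak}, and then Chebyshev's inequality:
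\[
\begin{split}
\Big(\sum_n|Ve_n(z)|^2\Big)^{1/2}
&\le C\int_\D m^{1/2}\rho^{\alpha/2}\,d\nu
=C\int_0^1\int_{\{m>u^2\}}\rho^{\alpha/2}\,d\nu\,du\\
&\le C\int_0^1\nu(\{m>u^2\})^{1/2}\,du\\
&\le C\Big(\int_\D m^\theta\,d\nu\Big)^{1/2}\int_0^1\frac{du}{u^\theta}.
\end{split}
\]
The last integral converges because $\theta<1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By Section \ref{s:prelim}, we must show that $S\in\Sp$ if and only if $G\in L^p(d\tau)$, with comparable norms.

\medskip
\noindent\textbf{Necessity.} Let $S\in\Sp$. If $p\ge2$, then $\int_\D G^p\,d\tau\le\|S\|_{\Sp}^p$ by \eqref{eq:Sb} and Lemma \ref{le:jensen}(i).

Now let $1<p<2$. Every $h\in A^2_\alpha$ satisfies $|\widehat h|\le\|h\|$, so \eqref{eq:frame} gives $\|h\|^p\le\int_\D|\widehat h|^p\,d\tau$. Apply this to $h=Sb_w$ and integrate in $w$. By Fubini's theorem and \eqref{eq:FR}, with $\beta=p+p\alpha/2-2>-1$ and $c=p\alpha/2$,
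\[
\begin{split}
\int_\D G^p\,d\tau
&\le\int_\D|g'(z)|^p(1-|z|^2)^{p+p\alpha/2}
\int_\D\frac{(1-|w|^2)^{p+p\alpha/2}}{|1-\bar wz|^{p+p\alpha}}\,d\tau(w)\,d\tau(z)\\
&\le C\int_\D|g'(z)|^p(1-|z|^2)^p\,d\tau(z).
\end{split}
\]
The last integral is at most $\|S\|_{\Sp}^p$, by \eqref{eq:Sb} and Lemma \ref{le:jensen}(iii).

\medskip
\noindent\textbf{Sufficiency.} Let $G\in L^p(d\tau)$. Since $S$ is not yet known to be compact, we truncate it. Let $S_kh$ be the Taylor polynomial of degree $k$ of $Sh$. It depends only on the first $k+1$ Taylor coefficients of $h$, so $S_k$ is compact. Moreover, $\|S_kh\|$ increases to $\|Sh\|$. It is enough to prove that
\begin{equation}\label{eq:goal}
\|S_k\|_{\Sp}^p\le C\int_\D G^p\,d\tau\qquad\text{for all }k.
\end{equation}
Indeed, $S$ is then bounded and is the strong limit of the $S_k$, so the Fatou property applies. For $p\le2$, \eqref{eq:goal} follows from Lemma \ref{le:jensen}(ii), because $\|S_kb_w\|\le G(w)$.

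Let $p>2$ and write $S_k$ in the form \eqref{eq:svd}, so that $s_n=\|S_ke_n\|\le\|Se_n\|$. For $t>0$, let $N(t)<\infty$ be the number of indices with $s_n>t$, and put $m=\sum_{s_n>t}|\widehat e_n|^2$. By \eqref{eq:frame}, $m\le1$ and $\int_\D m\,d\tau=N(t)$. Apply Lemma \ref{le:key} to these $e_n$ with $\theta=1-1/p$, and integrate against $|g'|^2\,dA_\alpha$. Together with H\"older's inequality on $\{G\le t\}$, this yields
\[
\begin{split}
t^2N(t)&\le\sum_{s_n>t}\|Se_n\|^2\le C\int_\D m^{1-1/p}\,G^2\,d\tau\\
&\le C\int_{\{G>t\}}G^2\,d\tau+C\,N(t)^{1-1/p}\Big(\int_{\{G\le t\}}G^{2p}\,d\tau\Big)^{1/p}.
\end{split}
\]
One of the last two terms is at least $t^2N(t)/2$. In either case,
\[
N(t)\le\frac{C}{t^2}\int_{\{G>t\}}G^2\,d\tau+\frac{C}{t^{2p}}\int_{\{G\le t\}}G^{2p}\,d\tau .
\]
Since $p>2$, Fubini's theorem gives
\[
\begin{split}
\|S_k\|_{\Sp}^p&=p\int_0^\infty t^{p-1}N(t)\,dt\\
&\le C\int_{\{G>0\}}\Big(G^2\int_0^Gt^{p-3}\,dt+G^{2p}\int_G^\infty t^{-p-1}\,dt\Big)\,d\tau
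=C\int_\D G^p\,d\tau .
\end{split}
\]
This is \eqref{eq:goal}, and Theorem \ref{th:main} is proved. \qed

\medskip
The hypothesis $\alpha>0$ was used twice: in \eqref{eq:weak}, and to have $c>0$ in \eqref{eq:FR}. It cannot be dropped. By \cite[Lemma 4.2]{PP}, the norm equivalence in Theorem \ref{th:main} fails for $\alpha=0$ whenever $p\ne2$.

\section{Relationship with Toeplitz operators}\label{s:toeplitz}

Let $\mu$ be a finite positive Borel measure on $\D$. The Toeplitz operator $Q_\mu$ on $\Da$ is given by the form
\[
\langle Q_\mu f,h\rangle_{\Da}=\int_\D f\,\overline h\,d\mu .
\]
It is bounded exactly when the inclusion $I_\mu:\Da\to L^2(\mu)$ is bounded, and then $Q_\mu=I_\mu^*I_\mu$. Define $G_\mu$ by \eqref{eq:G}, with $d\mu$ in place of $|g'|^2\,dA_\alpha$.

The equivalence below is proved in \cite[Theorem 5.1]{PP} for exponents with $q(2+\alpha)>1$ and $q(1-\alpha)<2$. The second condition is automatic for $q<1$, and the next theorem removes it for $q\ge1$.

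\begin{thm}
Let $\alpha>0$ and $1\le q<\infty$. Then $Q_\mu\in\mathcal S_q(\Da)$ if and only if $G_\mu\in L^{2q}(d\lambda)$.
\end{thm}

\begin{proof}
Put $p=2q\ge2$ and $S=I_\mu V$. Then $Q_\mu\in\mathcal S_q$ if and only if $S\in\Sp$, and $\|Sb_w\|_{L^2(\mu)}=G_\mu(w)$ by \eqref{eq:Vb}. The necessity follows from Lemma \ref{le:jensen}(i).

For the sufficiency, let $S_kh$ be $Sh$ multiplied by the characteristic function of $\{|z|\le1-1/k\}$. By Montel's theorem $S_k:A^2_\alpha\to L^2(\mu)$ is compact, and $\|S_kh\|_{L^2(\mu)}$ increases to $\|Sh\|_{L^2(\mu)}$. The proof of \eqref{eq:goal} now applies without change, with Lemma \ref{le:key} integrated against $d\mu$. The Fatou property then gives $S\in\Sp$.
\end{proof}

\end{document}
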